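\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\III}{\mathbf I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\nnu}{\boldsymbol\nu}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\D}{\mathsf D}
\newcommand{\Oc}{\mathsf O}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
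\newcommand{\sft}{\mathsf t}
\newcommand{\sfx}{\mathsf x}
\newcommand{\sfy}{\mathsf y}
\newcommand{\fre}{\mathfrak e}
\newcommand{\F}{\mathcal F}
\newcommand{\Fc}{\mathcal F_{\mathrm c}}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Hau}{\mathcal H}
\newcommand{\rmC}{\mathrm C}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Lipb}{\mathrm{Lip}_{\mathrm b}}
\newcommand{\Lup}{\mathrm{Lip}_1^{\uparrow}}
\newcommand{\one}{\mathbf 1}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\STEP}[1]{\par\smallskip\noindent\emph{Step #1.}}
\newcommand{\HEAD}[1]{\par\medskip\noindent\textbf{\emph{#1.}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[A necessary and sufficient condition for superposition]{A necessary and sufficient condition for the superposition principle with singular flux}
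\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superposition principle represents a nonnegative solution of the continuity equation $\partial_t\mu+\dive\nnu=0$ by a measure on characteristic curves. Almi, Rossi and Savar\'e extended it to fluxes $\nnu$ that have a singular part with respect to $\mu$. They assume that $\nnu$ has finite mass on bounded time intervals and that its singular part is minimal.

We drop both assumptions and determine exactly which solutions in the class of Radon measures are superpositions of characteristics. Two Eulerian properties are together necessary and sufficient. \emph{Conservativity} says that the equation can be tested with bounded functions that do not decay in space. \emph{Irreducibility} says that a first integral which vanishes $\mu$-a.e.\ also vanishes $|\nnu|$-a.e. When $\nnu\ll\mu$ the second property is automatic, and we obtain the exact range of validity of the classical principle.

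Every conservative solution splits canonically into a largest representable part and a divergence-free remainder, carried by disjoint sets. If the initial datum is nonzero, the whole solution can be represented at the price of an arbitrarily small excess of length. The characterization and the splitting hold in every complete separable metric space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The superposition principle \cite{Ambrosio04}, \cite[Thm.~8.2.1]{AGS08} connects the Eulerian and the Lagrangian description of a moving distribution of mass. If a curve of probability measures solves
\begin{equation}\label{eq:classical}
\partial_t\mu+\dive(\bb\mu)=0
\end{equation}
and $\bb$ is $\mu$-integrable, then $\mu$ is the evolution of a random solution of $\dot x=\bb(t,x)$. Integrability can be weakened to a growth condition on the radial part of $\bb$ \cite{BRS21}. Under local integrability alone, trajectories may have to pass through infinity \cite[Thm.~5.1]{ACF17}. Versions in metric spaces are due to Ambrosio and Trevisan \cite{AT14} and to Stepanov and Trevisan \cite{ST17}. The principle is closely related to the decomposition of normal $1$-currents into curves, found by Smirnov \cite{Smirnov} and extended to metric spaces by Paolini and Stepanov \cite{PS12,PS13} and to local currents by Ambrosio, Renzi and Vitillaro \cite{ARV25}.

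\HEAD{The continuity equation with singular flux}
Curves of bounded variation in the $1$-Wasserstein space, whose liftings were studied in \cite{ALS24}, lead to the more general equation
\begin{equation}\label{eq:CE}
\partial_t\mu+\dive\nnu=0\quad\text{in }\III\times\R^d,\qquad \III:=[0,+\infty),
\end{equation}
where $\nnu$ need not be absolutely continuous with respect to $\mu$. By a \emph{solution} with initial datum $\mu_0$ we mean a pair of Radon measures $\mu\ge0$ and $\nnu$ on $\III\times\R^d$ such that
\begin{equation}\label{eq:weak}
\int\partial_t\varphi\dd\mu+\int\nabla_x\varphi\cdot\mathrm d\nnu=-\int\varphi(0,x)\dd\mu_0(x)\qquad\text{for all }\varphi\in\rmC^1_{\mathrm c}(\R^{d+1}).
\end{equation}
Here $\mu_0\ge0$ is a Radon measure on $\R^d$. Fix a norm $\|\cdot\|$ on $\R^{d+1}$ and write
\begin{equation}\label{eq:polar}
m:=|(\mu,\nnu)|,\qquad(\mu,\nnu)=\bw\,m=(\tau,\bv)\,m,\qquad\D\varphi:=\tau\,\partial_t\varphi+\bv\cdot\nabla_x\varphi .
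\end{equation}
The \emph{characteristics} are the Lipschitz curves $\sfy=(\sft,\sfx)\colon\III\to\R^{d+1}$ with
\begin{equation}\label{eq:ODE}
\sfy'(s)=\bw(\sfy(s))\ \text{ for a.a.\ }s,\qquad\sft(0)=0,\qquad\lim_{s\to\infty}\sft(s)=+\infty .
\end{equation}
A \emph{superposition measure} is a measure $\eta$ concentrated on characteristics, under which $\sfy(0)$ has law $\delta_0\otimes\mu_0$, and such that
\begin{equation}\label{eq:rep}
(\mu,\nnu)=\fre_\sharp(\sfy'\,\Leb^1\otimes\eta),\qquad|(\mu,\nnu)|=\fre_\sharp(\Leb^1\otimes\eta),\qquad\text{where }\fre(s,\sfy):=\sfy(s).
\end{equation}

Almi, Rossi and Savar\'e \cite[Thm.~5.1]{ARS} proved that such a measure exists under two hypotheses. First, $(\mu,\nnu)$ is a \emph{$\mathcal P_1$-solution}: $\mu_0$ is a probability measure with finite first moment, and $|\nnu|([0,T]\times\R^d)<\infty$ for all $T$. Second, the singular part $\nnu^\perp$ is \emph{minimal}: if $0\le\lambda\le1$ and $\dive(\lambda\nnu^\perp)=\dive\nnu^\perp$, then $\lambda\nnu^\perp=\nnu^\perp$. For a non-minimal solution their theorem represents only a reduced flux. Their examples \cite[Sec.~7]{ARS} show that the full flux is sometimes representable and sometimes not.

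More recently, Abedi, Li and Schultz \cite{ALS26} formulated \eqref{eq:CE} and minimality in metric spaces, using measure-valued derivations. They characterize $\mathrm{BV}$ curves of measures and construct derivations from measures on paths. Here we start from a prescribed flux and ask when all of it comes from a measure on paths.

\HEAD{Overview of our results}
The answer involves two properties, both stated in terms of test functions.

A solution is \emph{conservative} if
\begin{equation}\label{eq:C}
\int(\D\varphi)^+\dd m+\int\varphi(0,x)\dd\mu_0(x)=\int(\D\varphi)^-\dd m\qquad\text{in }[0,+\infty]
\end{equation}
for every $\varphi\in\rmC^1(\R^{d+1})$ with $0\le\varphi\le1$ that vanishes for large $t$. Nothing is required of $\varphi$ or of its gradient as $|x|\to\infty$. For compactly supported $\varphi$, \eqref{eq:C} is just \eqref{eq:weak}. Every $\mathcal P_1$-solution is conservative.

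A function $u\in L^1_\loc(m)$ is a \emph{first integral} if there are $\varphi_n\in\rmC^1(\R^{d+1})$ with
\begin{equation}\label{eq:FI}
\varphi_n\to u\quad\text{and}\quad\D\varphi_n\to0\qquad\text{in }L^1_\loc(m).
\end{equation}
A solution is \emph{irreducible} if every first integral that vanishes $\mu$-a.e.\ vanishes $m$-a.e. We prove the following.
\begin{enumerate}
\item \emph{A solution has a superposition measure if and only if it is conservative and irreducible} (\textbf{Theorem~\ref{thm:main}}). There is no assumption on masses, moments or growth.
\item Every conservative solution determines an essentially unique Borel set $B$ with $\mu(B)=0$ and $\dive(\nnu\mres B)=0$, such that $(\mu,\nnu\mres B^c)$ is its largest representable part (\textbf{Theorem~\ref{thm:split}}). Minimality forces $m(B)=0$, so the representation of minimal solutions in \cite{ARS} is a special case.
\item For \eqref{eq:classical} with $\bb\in L^1_\loc(\mu)$, a representation by globally defined integral curves exists if and only if \eqref{eq:C} holds (\textbf{Corollary~\ref{cor:classical}}).
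\item For every conservative solution with $\mu_0\ne0$, the first identity in \eqref{eq:rep} can be achieved exactly, with an arbitrarily small error in the second (\textbf{Theorem~\ref{thm:eps}}). This covers all $\mathcal P_1$-solutions.
\item Statements (1) and (2) hold for measure-valued derivations on any complete separable metric space (\textbf{Theorem~\ref{thm:metric}}).
\end{enumerate}

\HEAD{Cycles and flux at infinity}
The decomposition theorems of \cite{Smirnov,PS12,PS13,ARV25} separate a current into an acyclic part and a cycle. Our task is to insert the cycle into trajectories that start from $\mu_0$. A cycle need not be made of closed curves. It may also meet the rest of the flow only in an $m$-negligible set.

The discrete models are Euler's theorem on connected balanced digraphs, and the fact that an infinite digraph splits into cycles exactly when all its cuts are balanced. The latter is Jo\'o's directed version \cite{Joo} of a theorem of Nash-Williams \cite{NW}; see \cite[Sec.~4]{BFG} for weighted graphs. Irreducibility plays the role of connectedness, and conservativity that of the balance of cuts.

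We join arcs by a Markov chain, as Lov\'asz \cite{Lovasz} does for acyclic flows on measurable spaces. When the mass is infinite such a chain may escape to infinity, so we only apply it to finite families of arcs. The rest of the flow is routed by a max-flow min-cut argument, in the spirit of \cite{Strang}. A duality argument then shows that the indicator function of the set which cannot be reached is a first integral.

The next example shows that representability is not decided by the support of the flux, nor by its direction and its null sets.

\begin{example}\label{ex:chain}
Let $C_n\subset\R^2$, $n\ge1$, be the circle with diameter $[2^{-n},2^{-n+1}]\times\{0\}$, and let $\mathbf t$ be its counterclockwise unit tangent. Take $c_n>0$ with $\sum_n2^{-n}c_n<\infty$. Then
\begin{equation}\label{eq:chain}
\mu=\Leb^1\otimes\delta_0,\qquad\nnu=\delta_1\otimes\sum_nc_n\,\mathbf t\,\Hau^1\mres C_n
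\end{equation}
is a non-minimal $\mathcal P_1$-solution. It has a superposition measure if and only if $c:=\inf_nc_n>0$.

Suppose that $c>0$. Consider the characteristic that rests at the origin, except that at time $1$ it runs out along all the lower half-circles and back along the upper ones. Give it mass $\min\{c,1\}$. The resulting occupation measure is at most $m$ and has positive density, so $m(B)=0$ by Theorem~\ref{thm:split}(2).

Suppose now that $c_{n_j}\to0$. Let $\theta\in\rmC^1(\R)$ be non-decreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,+\infty)$. The functions $\varphi_j=\theta(2^{n_j}x_1-1)$ converge to $\one_{\{x_1>0\}}$, and $\int|\D\varphi_j|\dd m=2c_{n_j}\to0$. So the solution is not irreducible, although a characteristic still visits every circle.
\end{example}

\HEAD{Plan of the paper}
\begin{itemize}
\item[-] Section~\ref{s:2} sets up a framework that covers both the Euclidean and the metric case.
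\item[-] Section~\ref{s:3} shows that a conservative flow can carry its sources to its sinks along arcs of finite length.
\item[-] Section~\ref{s:4} identifies the part of the flow that such arcs can fill.
\item[-] Section~\ref{s:5} proves the results on the continuity equation, and Section~\ref{s:6} extends them to metric spaces.
\item[-] Section~\ref{s:7} contains further examples.
\item[-] The Appendix derives the form of Smirnov's theorem that we use.
\end{itemize}

\section{Notation and preliminary results}\label{s:2}

Let $E$ be a complete separable metric space, and let $K_n$ be the open ball of radius $n$ around a fixed point. Measures are Borel and, unless stated otherwise, nonnegative. \emph{Locally finite} means finite on bounded sets, and the spaces $L^p_\loc$ are understood accordingly. We use the word \emph{law} for push-forward measures of any total mass. We write $A^c$ for the complement of $A$ and $\mres$ for the restriction of a measure.

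\subsection{Test functions, arcs and plans}
We fix a locally finite measure $m$ on $E$, a class $\F$ of continuous functions that are bounded on bounded sets, and a map $\D\colon\F\to L^\infty_\loc(m)$. Let $\Fc$ be the set of elements of $\F$ with bounded support. We make three assumptions. The first two are rules of calculus.
\begin{itemize}
\item[(H1)] If $\varphi=(\varphi_1,\dots,\varphi_k)\in\F^k$ and $\Phi\in\rmC^1(\R^k)$, then $\Phi(\varphi)\in\F$ and $\D(\Phi(\varphi))=\sum_i\partial_i\Phi(\varphi)\,\D\varphi_i$.
\item[(H2)] A function that agrees on each ball with some element of $\F$ belongs to $\F$. If $\varphi\in\F$ vanishes on an open set, then $\D\varphi=0$ $m$-a.e.\ there. For each bounded set there is $\chi\in\Fc$ with values in $[0,1]$ that equals $1$ on it. A finite signed measure that annihilates $\Fc$ is zero.
\end{itemize}
We set $\chi_0:=0$ and fix $\chi_n\in\Fc$ with $0\le\chi_n\le1$ and $\chi_n=1$ on $K_n\cup\spt\chi_{n-1}$.

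An \emph{arc} is a $1$-Lipschitz map $\gamma\colon[0,L]\to E$, not necessarily injective, where $L=L(\gamma)\in[0,+\infty)$. We identify it with the pair formed by $L$ and its constant extension to $\III$. In this way the set $\Gamma$ of arcs becomes a Polish space. The endpoints of $\gamma$ are $\sa(\gamma):=\gamma(0)$ and $\sfb(\gamma):=\gamma(L)$. The \emph{occupation measure} of a measure $\pi$ on $\Gamma$ is
\begin{equation}\label{eq:occ}
\Oc(\pi)(G):=\int\Leb^1\big(\{s\in[0,L(\gamma)]:\gamma(s)\in G\}\big)\dd\pi(\gamma).
\end{equation}

\begin{definition}[Plans]
A \emph{plan} is a $\sigma$-finite measure $\pi$ on $\Gamma$ such that $\Oc(\pi)\ll m$ and, for every $\varphi\in\F$,
\begin{equation}\label{eq:plan}
\varphi(\gamma(s))-\varphi(\gamma(0))=\int_0^s\D\varphi(\gamma(r))\dd r\quad\text{for all }s\in[0,L(\gamma)],\qquad\text{for $\pi$-a.e.\ }\gamma .
\end{equation}
A \emph{circulation} is a finite plan $\kappa$ with $\sa_\sharp\kappa=\sfb_\sharp\kappa$. A Borel set $A$ is \emph{$\pi$-invariant} if, for $\pi$-a.e.\ $\gamma$,
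\[
\one_A(\sa(\gamma))=\one_A(\sfb(\gamma))=\one_A(\gamma(s))\qquad\text{for a.a.\ }s\in(0,L(\gamma)).
\]
\end{definition}

Property \eqref{eq:plan} is preserved when arcs are cut or concatenated. Our third assumption is a decomposition property on bounded sets.
\begin{itemize}
\item[(H3)] Let $h\ge0$ be a bounded Borel function that vanishes outside a ball. Suppose that there is a finite signed measure $\sigma$ with
\begin{equation}\label{eq:H3}
\int h\,\D\varphi\dd m=\int\varphi\dd\sigma\qquad\text{for all }\varphi\in\Fc .
\end{equation}
Then $hm=\Oc(\pi)$ for some finite plan $\pi$.
\end{itemize}
By \eqref{eq:plan} and (H2), such a plan satisfies
\begin{equation}\label{eq:bdry}
\sfb_\sharp\pi-\sa_\sharp\pi=\sigma .
\end{equation}
If $h$ vanishes outside $K_n$, testing \eqref{eq:H3} with $(1-\chi_n)\varphi$ shows that $\sigma=\chi_n\sigma$. Hence $\sigma$ has bounded support and \eqref{eq:H3} holds for all $\varphi\in\F$. Note also that $-\D$ satisfies (H1)--(H3) whenever $\D$ does, since arcs can be reversed.

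In the Euclidean case we take $E=(\R^{d+1},\|\cdot\|)$, $\F=\rmC^1(\R^{d+1})$, and $m$, $\D$ as in \eqref{eq:polar}. Then (H1) and (H2) are clear, and \eqref{eq:plan} means that $\gamma'=\bw(\gamma)$ a.e. Property (H3) is a form of Smirnov's theorem: apply Lemma~\ref{le:hilbert} with $\lambda=hm$ and $W=\bw$.

\subsection{Flows}

\begin{definition}[Flows and transports]
A \emph{flow} is a triple $(g,\alpha,\beta)$, where $g\colon E\to[0,1]$ is Borel and $\alpha,\beta$ are locally finite measures, such that
\[
\int g\,\D\varphi\dd m=\int\varphi\dd\beta-\int\varphi\dd\alpha\qquad\text{for all }\varphi\in\Fc .
\]
It is \emph{conservative} if, for every $\varphi\in\F$ with $0\le\varphi\le1$,
\begin{equation}\label{eq:cons}
\int g\,(\D\varphi)^+\dd m+\int\varphi\dd\alpha=\int g\,(\D\varphi)^-\dd m+\int\varphi\dd\beta\qquad\text{in }[0,+\infty].
\end{equation}
A plan $\pi$ is \emph{admissible} for the flow if $\Oc(\pi)\le gm$, $\sa_\sharp\pi\le\alpha$ and $\sfb_\sharp\pi\le\beta$. It is a \emph{transport} if, in addition, $\sa_\sharp\pi=\alpha$ and $\sfb_\sharp\pi=\beta$.
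\end{definition}

\begin{lemma}[Elementary properties]\label{le:elem}
Let $(g,\alpha,\beta)$ be a flow.
\begin{enumerate}
\item Let $\pi$ be a plan with $\Oc(\pi)=hm$, $h\le1$, and with $\sa_\sharp\pi$, $\sfb_\sharp\pi$ locally finite. Then $(h,\sa_\sharp\pi,\sfb_\sharp\pi)$ is a conservative flow.
\item If $\sigma$ is a finite measure, then $(g,\alpha,\beta)$ is conservative if and only if $(g,\alpha+\sigma,\beta+\sigma)$ is.
\item If $(g,\alpha,\beta)$ and $(g',\alpha',\beta')$ are conservative flows with $2g'\le g$, $2\alpha'\le\alpha$ and $2\beta'\le\beta$, then their difference is a conservative flow.
\item For every $n$, the function $h=\chi_ng$ satisfies the hypothesis of \textup{(H3)}.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), integrate with respect to $\pi$ the identity
\[
\int_0^{L}(\D\varphi)^+(\gamma)\dd s+\varphi(\sa(\gamma))=\int_0^{L}(\D\varphi)^-(\gamma)\dd s+\varphi(\sfb(\gamma)).
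\]
In (2) the same finite number is added to both sides of \eqref{eq:cons}. For (3), fix $\varphi$. If the two sides of \eqref{eq:cons} are finite for $(g,\alpha,\beta)$, we subtract. If they are infinite, they remain infinite for the difference, which is at least $\frac12(g,\alpha,\beta)$. Claim (4) follows from the Leibniz rule, with $\sigma=\chi_n\beta-\chi_n\alpha-g\,\D\chi_n\,m$.
\end{proof}

\section{Transports for conservative flows}\label{s:3}

The goal of this section is the following existence result.

\begin{proposition}\label{prop:transport}
Every conservative flow has a transport.
\end{proposition}

\subsection{Joining the arcs of a finite plan}
The first tool is a measurable form of Euler's theorem. Its proof uses the Riesz decomposition of an excessive measure of a Markov chain. The important point is that the arcs which are used fill a \emph{restriction} of $\Oc(\pi)$.

\begin{lemma}\label{le:euler}
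Let $\pi$ be a finite plan and let $\alpha,\beta$ be finite measures with $\sa_\sharp\pi+\beta=\sfb_\sharp\pi+\alpha$. Then there are a $\pi$-invariant Borel set $A$ and a plan $\eta$ such that
\[
\alpha(A^c)=\beta(A^c)=0,\qquad\sa_\sharp\eta=\alpha,\qquad\sfb_\sharp\eta=\beta,\qquad\Oc(\eta)=\Oc(\pi)\mres A .
\]
Moreover, $\kappa:=\pi\mres\{\sa\notin A\}$ is a circulation and $\Oc(\kappa)=\Oc(\pi)\mres A^c$.
\end{lemma}

\begin{proof}
Cut each arc at a uniformly distributed point. That is, set
\[
\pi':=\int\!\!\int_0^1\big(\delta_{\gamma|_{[0,rL]}}+\delta_{\gamma|_{[rL,L]}}\big)\dd r\dd\pi(\gamma),
\]
where the parameter of the second piece is shifted to start from $0$. Then $\pi'$ is a finite plan, and
\[
\rho:=\sa_\sharp\pi'+\beta=\sfb_\sharp\pi'+\alpha .
\]
By disintegration, $\pi'=\int Q_z\dd\rho(z)$, where $Q_z$ is a sub-probability measure concentrated on $\{\sa=z\}$. The density of $\beta$ with respect to $\rho$ is $1-Q_z(\Gamma)$. The kernel $P(z,\cdot):=\sfb_\sharp Q_z$ satisfies $\rho=\alpha+\rho P$. Iterating this identity, we get
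\[
G:=\sum_{n\ge0}\alpha P^n\le\rho .
\]
Since $G=\alpha+GP$, the finite measure $\rho_\infty:=\rho-G$ satisfies $\rho_\infty P=\rho_\infty$.

Let $Z:=\{\mathrm d\rho_\infty/\mathrm d\rho>0\}$ and $A:=Z^c$. From $\rho_\infty(Z)=\int_ZP(z,Z)\dd\rho_\infty$ we obtain $P(z,Z)=1$ for $\rho$-a.e.\ $z\in Z$. In particular $\beta(Z)=0$. Evaluating $\rho=\alpha+\rho P$ on $Z$ now gives
\[
\rho(Z)=\alpha(Z)+\rho(Z)+\int_AP(z,Z)\dd\rho(z).
\]
Hence $\alpha(Z)=0$, and $P(z,Z)=0$ for $\rho$-a.e.\ $z\in A$. Thus $\one_A\circ\sa=\one_A\circ\sfb$ holds $\pi'$-a.e., which means that $A$ is $\pi$-invariant. By induction $\alpha P^n(Z)=0$ for all $n$. Since also $\rho_\infty(A)=0$, we conclude that $G=\rho\mres A$.

Now start a chain with law $\alpha$. At the point $z$, stop with probability $1-Q_z(\Gamma)$; otherwise choose an arc according to $Q_z$ and move to its final point. The chains that use at least $n$ arcs have measure $\alpha P^n(E)$, which tends to $0$ because $G$ is finite. So almost every chain stops. Let $\eta$ be the law of the concatenation of its arcs; this is an arc with $L=0$ if the chain stops at once.

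Then $\sa_\sharp\eta=\alpha$ and $\sfb_\sharp\eta=(1-Q_z(\Gamma))\,G=\beta$. The laws of the successive arcs add up to $\int Q_z\dd G(z)=\pi'\mres\{\sa\in A\}$. Therefore $\eta$ is a plan and, by invariance, $\Oc(\eta)=\Oc(\pi)\mres A$. The claims on $\kappa$ follow from invariance, by restricting $\sa_\sharp\pi+\beta=\sfb_\sharp\pi+\alpha$ to $A^c$.
\end{proof}

\subsection{A max-flow min-cut argument}

\begin{lemma}\label{le:maxflow}
Let $(g,\alpha,\beta)$ be a conservative flow, $K$ a ball and $\eps>0$. There is an admissible plan $\pi$ with $(\alpha-\sa_\sharp\pi)(K)\le\eps$. There is also one with $(\beta-\sfb_\sharp\pi)(K)\le\eps$.
\end{lemma}

\begin{proof}
By reversing the orientation it suffices to prove the first claim. Let $M$ be the supremum of $\sa_\sharp\pi(K)$ over all admissible plans. We must show that $M\ge\alpha(K)$.

\STEP{1: cuts in bounded sets} Let $\mathcal C_n$ be the set of triples $(h,p,q)\in L^\infty(m)\times L^\infty(\alpha)\times L^\infty(\beta)$ with
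\[
0\le h\le g\one_{K_n},\qquad0\le p\le\one_K,\qquad0\le q\le\one_{K_n}.
\]
It is convex and weakly$^*$ compact. For $\varphi\in\Fc$ set
\[
\Lambda(\varphi;h,p,q):=\int p\,(1-\varphi)\dd\alpha+\int q\,\varphi\dd\beta-\int h\,\D\varphi\dd m .
\]
The infimum of $\Lambda$ over $\varphi$ is $-\infty$ unless $(h,p\alpha,q\beta)$ is a flow. In that case it equals $\int p\dd\alpha$. This number is at most $M$, because (H3), \eqref{eq:bdry} and Lemma~\ref{le:euler} give an admissible plan with initial law $p\alpha$.

The function $\Lambda$ is affine in $\varphi$, and affine and weakly$^*$ continuous on $\mathcal C_n$. So the minimax theorem \cite{Fan} gives $\inf_{\Fc}\max_{\mathcal C_n}\Lambda=\max_{\mathcal C_n}\inf_{\Fc}\Lambda\le M$. Hence there is $\varphi_n\in\Fc$ with $J_n(\varphi_n)<M+1/n$, where
\[
J_n(\varphi):=\max_{\mathcal C_n}\Lambda=\int_K(1-\varphi)^+\dd\alpha+\int_{K_n}\varphi^+\dd\beta+\int_{K_n}g\,(\D\varphi)^-\dd m .
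\]
We may assume that $0\le\varphi_n\le1$. Indeed, given $\delta>0$, take $\Phi\in\rmC^1(\R)$ with $\Phi\ge0$, $0\le\Phi'\le1$ and $0\le\min\{r^+,1\}-\Phi(r)\le\delta$. Then $J_n(\Phi(\varphi_n))\le J_n(\varphi_n)+\delta\,\alpha(K)$.

The sequence $(\varphi_n)$ is bounded in $L^2$ of a finite measure equivalent to $m+\alpha+\beta$. The functionals $J_n$ are convex and increase with $n$. By Mazur's lemma we may thus replace each $\varphi_n$ by a convex combination of $\{\varphi_k:k\ge n\}$ so that
\begin{equation}\label{eq:cuts}
J_n(\varphi_n)\le M+1/n,\qquad\varphi_n\to u\quad(m+\alpha+\beta)\text{-a.e.},
\end{equation}
for some Borel function $u\colon E\to[0,1]$.

\STEP{2: a global cut} We patch the $\varphi_n$ together as in the Meyers--Serrin theorem \cite{MS}. The functions $\psi_j:=\chi_j-\chi_{j-1}$, $j\ge1$, form a partition of unity, and only finitely many of them are nonzero on each ball. Set
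\[
c_j:=\liminf_{n\to\infty}\int\psi_j\,g\,(\D\varphi_n)^-\dd m .
\]
By \eqref{eq:cuts} and Fatou's lemma,
\[
\int_K(1-u)\dd\alpha+\int u\dd\beta+\sum_jc_j\le M .
\]
Given $\delta>0$, choose $n_j$ such that
\begin{gather*}
\int\psi_j\,g\,(\D\varphi_{n_j})^-\dd m\le c_j+2^{-j}\delta,\\
\int|\varphi_{n_j}-u|\,|\D\psi_j|\dd m+\int|\varphi_{n_j}-u|\,\psi_j\dd(\alpha+\beta)\le2^{-j}\delta .
\end{gather*}
The function $\varphi:=\sum_j\psi_j\varphi_{n_j}$ belongs to $\F$ and takes values in $[0,1]$. Since $\sum_j\D\psi_j=0$,
\[
\D\varphi=\sum_j\psi_j\,\D\varphi_{n_j}+\sum_j(\varphi_{n_j}-u)\,\D\psi_j .
\]
It follows that
\[
\int_K(1-\varphi)\dd\alpha+\int\varphi\dd\beta+\int g\,(\D\varphi)^-\dd m\le M+2\delta .
\]
By \eqref{eq:cons}, the last two integrals add up to at least $\int_K\varphi\dd\alpha$. Hence $\alpha(K)\le M+2\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
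We define conservative flows $(g_n,\alpha_n,\beta_n)$, $n\ge1$, starting from the given one. By Lemma~\ref{le:maxflow}, choose a plan $\pi_n$ admissible for the $n$-th flow, with
\[
(\alpha_n-\sa_\sharp\pi_n)(K_n)\le1/n\quad\text{if $n$ is odd},\qquad(\beta_n-\sfb_\sharp\pi_n)(K_n)\le1/n\quad\text{if $n$ is even}.
\]
Then subtract half of it:
\[
g_{n+1}m:=g_nm-\tfrac12\Oc(\pi_n),\qquad\alpha_{n+1}:=\alpha_n-\tfrac12\sa_\sharp\pi_n,\qquad\beta_{n+1}:=\beta_n-\tfrac12\sfb_\sharp\pi_n .
\]
The new flow is conservative by Lemma~\ref{le:elem}(1),(3). For a ball $K$ the sequence $\alpha_n(K)$ decreases, and $\alpha_{n+1}(K)\le\frac12\alpha_n(K)+1/n$ for large odd $n$. So $\alpha_n(K)\to0$, and likewise $\beta_n(K)\to0$. Hence $\frac12\sum_n\pi_n$ is a transport.
\end{proof}

\section{The accessible part of a flow}\label{s:4}

The transports of a conservative flow form a nonempty set, closed under countable convex combinations. Fix a finite measure equivalent to $gm$. By combining a maximizing sequence, we find a transport $\eta_*$ for which the set
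\[
A:=\{\mathrm d\Oc(\eta_*)/\mathrm dm>0\}
\]
has the largest possible measure. Then
\begin{equation}\label{eq:acc}
gm\mres A\ll\Oc(\eta_*),\qquad\Oc(\eta)(A^c)=0\quad\text{for every transport }\eta .
\end{equation}
These properties determine $A$ up to $gm$-negligible sets. We call $A$ the \emph{accessible set} of the flow. The main result of this section says that a single transport fills $A$ completely, and describes what is left.

\begin{theorem}\label{thm:flow}
A flow $(g,\alpha,\beta)$ is conservative if and only if $gm=\Oc(\eta)+\Oc(\kappa)$ for a transport $\eta$ and a circulation $\kappa$. In this case its accessible set $A$ has the following properties.
\begin{enumerate}
\item There is a transport $\eta$ with $\Oc(\eta)=gm\mres A$.
\item For every Borel $\omega\colon E\to[1,+\infty)$ and every $\eps>0$ there is a circulation $\kappa$ with $\Oc(\kappa)=gm\mres A^c$ and $\int\omega\circ\sa\dd\kappa\le\eps$.
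\item There are $\varphi_n\in\Fc$ such that, with $u=\one_{A^c}$,
\begin{equation}\label{eq:approx}
\varphi_n\to u\ \text{ and }\ \D\varphi_n\to0\quad\text{in }L^1_\loc(gm),\qquad\varphi_n\to0\quad\text{in }L^1_\loc(\alpha).
\end{equation}
\end{enumerate}
\end{theorem}

The proof rests on the fact that any sufficiently small finite plan can be absorbed into a transport and a circulation. Endpoint laws may be singular with respect to $m$, so the representative of $A$ in the next lemma depends on the plan.

\begin{lemma}[Absorption]\label{le:absorb}
Let $(g,\alpha,\beta)$ be a conservative flow with accessible set $A$, and let $\pi_0$ be a finite plan with $\Oc(\pi_0)\le\frac14gm$. There are a Borel set $A'$, a transport $\eta$ and a circulation $\kappa$ such that
\begin{enumerate}
\item $A'$ is $\pi_0$-invariant, $\alpha(E\setminus A')=0$, and $A'=A$ up to a $gm$-negligible set;
\item $\Oc(\pi_0)\le\Oc(\eta)+\Oc(\kappa)\le gm$ and $\Oc(\kappa)(A)=0$.
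\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:elem}(4) and (H3), each $\chi_ngm$ is the occupation measure of a finite plan. Adding these plans with small positive weights, we get a finite plan $\pi_*$ with $\Oc(\pi_*)\le gm\ll\Oc(\pi_*)$. Choose a Borel function $\vartheta\colon E\to(0,1]$ with $\int\vartheta\dd\alpha<\infty$, and set
\[
\pi_1:=\pi_0+\tfrac18\pi_*+\tfrac18(\vartheta\circ\sa)\,\eta_* .
\]
This is a finite plan, and $\Oc(\pi_1)=hm$ with $2h\le g$.

\STEP{1: completing $\pi_1$} The flow
\[
(g-h,\ \alpha+\sfb_\sharp\pi_1,\ \beta+\sa_\sharp\pi_1)
\]
is conservative by Lemma~\ref{le:elem}. Indeed, with $\sigma:=\sa_\sharp\pi_1+\sfb_\sharp\pi_1$, it is obtained from $(g,\alpha+2\sigma,\beta+2\sigma)$ by subtracting $(h,\sa_\sharp\pi_1,\sfb_\sharp\pi_1)$ and then removing $\sigma$ from both measures. By Proposition~\ref{prop:transport} it has a transport $\pi_2$.

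The plan $\pi_2$ may be infinite. We therefore set aside most of the arcs that already go from $\alpha$ to $\beta$. Let $p,q\colon E\to[0,1]$ be Borel functions with $\alpha=p\,\sa_\sharp\pi_2$ and $\beta=q\,\sfb_\sharp\pi_2$. Define
\[
r:=(1-\vartheta\circ\sa)(p\circ\sa)(q\circ\sfb),\qquad\eta_0:=r\,\pi_2,\qquad\pi_3:=(1-r)\,\pi_2 .
\]
Since $1-r\le(1-p)\circ\sa+(1-q)\circ\sfb+(\vartheta p)\circ\sa$, we have
\[
\pi_3(\Gamma)\le2\pi_1(\Gamma)+\int\vartheta\dd\alpha<\infty .
\]
The measures $\alpha':=\alpha-\sa_\sharp\eta_0$ and $\beta':=\beta-\sfb_\sharp\eta_0$ satisfy $\alpha'\ge\vartheta\alpha$, $\beta'\ge0$, and
\[
\sa_\sharp\pi_3=\alpha'+\sfb_\sharp\pi_1,\qquad\sfb_\sharp\pi_3=\beta'+\sa_\sharp\pi_1 .
\]
So they are finite, and Lemma~\ref{le:euler} applies to $\pi_1+\pi_3$, $\alpha'$ and $\beta'$. It gives a set $A'$, a plan $\eta'$ and a circulation $\kappa$. The set $A'$ is $\pi_1$-invariant. It carries $\alpha'$, and hence $\alpha$. The plan $\eta:=\eta_0+\eta'$ has endpoint laws $\alpha$ and $\beta$, and
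\[
\Oc(\pi_1)\le\Oc(\eta)+\Oc(\kappa)=\Oc(\pi_1)+\Oc(\pi_2)\le gm,\qquad\Oc(\kappa)(A')=0 .
\]
In particular $\eta$ is a transport.

\STEP{2: identifying $A'$} We have $\eta_*\ll\pi_1$, and $\eta_*$-a.e.\ arc starts in $A'$. By invariance $\Oc(\eta_*)$ is concentrated on $A'$, so $gm(A\setminus A')=0$ by \eqref{eq:acc}. On the other hand $\Oc(\eta)\ge\frac18\Oc(\pi_*)\mres A'$. Since $\Oc(\eta)(A^c)=0$ and $gm\ll\Oc(\pi_*)$, we get $gm(A'\setminus A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
If $gm=\Oc(\eta)+\Oc(\kappa)$, the flow is conservative by Lemma~\ref{le:elem}(1),(2). The converse follows from claims (1) and (2), so we now assume that the flow is conservative.

\STEP{1: proof of \textup{(1)}} We construct conservative flows $(g_n,2^{-n}\alpha,2^{-n}\beta)$, $n\ge0$, with $g_0=g$, all of which have accessible set $A$. Apply Lemma~\ref{le:absorb} to the $n$-th flow and to a finite plan with occupation measure $\frac14\chi_ng_nm$. Let $\eta_n$ and $\kappa_n$ be the resulting transport and circulation, and set
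\[
g_{n+1}m:=g_nm-\tfrac12\big(\Oc(\eta_n)+\Oc(\kappa_n)\big).
\]
Then
\begin{equation}\label{eq:decay}
\tfrac12g_n\le g_{n+1}\le(1-\tfrac18\chi_n)\,g_n\qquad m\text{-a.e.},
\end{equation}
and the new flow is conservative by Lemma~\ref{le:elem}. If $\xi$ is a transport of the old flow, then $\frac12\xi$ is a transport of the new one. If $\xi$ is a transport of the new flow, then $\xi+\frac12\eta_n$ is a transport of the old one. So the accessible set does not change.

By \eqref{eq:decay}, $g_n\to0$ $m$-a.e. The plan $\eta:=\frac12\sum_{n\ge0}\eta_n$ is a transport of $(g,\alpha,\beta)$, and
\[
gm=\Oc(\eta)+\tfrac12\sum_{n\ge0}\Oc(\kappa_n).
\]
The first term is concentrated on $A$ by \eqref{eq:acc}, and the second on $A^c$ by Lemma~\ref{le:absorb}(2). This proves (1).

\STEP{2: proof of \textup{(2)}} Let $\rho_n$ be a measure equivalent to $\sa_\sharp\kappa_n$ with $\int\omega\dd\rho_n\le2^{-n-1}\eps$. Apply Lemma~\ref{le:euler} to the plan $\frac12\kappa_n$, with $\rho_n$ in the role of both $\alpha$ and $\beta$. The invariant set carries $\sa_\sharp\kappa_n$, and hence $\Oc(\kappa_n)$. So we obtain a plan with both endpoint laws equal to $\rho_n$ and with occupation measure $\frac12\Oc(\kappa_n)$. The sum of these plans is the required circulation.

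\STEP{3: proof of \textup{(3)}} Fix $n$. It suffices to show that $(\one_{A^c},0,0)$ lies in the closure of the subspace $\{(\varphi,\D\varphi,\varphi):\varphi\in\Fc\}$ of
\[
L^1(gm\mres K_n)\times L^1(gm\mres K_n)\times L^1(\alpha\mres K_n).
\]
Let $f,k,\ell$ be bounded Borel functions, vanishing outside $K_n$, such that
\begin{equation}\label{eq:annih}
\int(f\varphi+k\,\D\varphi)\,g\dd m+\int\ell\,\varphi\dd\alpha=0\qquad\text{for all }\varphi\in\Fc .
\end{equation}
By the Hahn--Banach theorem we have to prove that $\int_{A^c}fg\dd m=0$.

We may assume that $|k|\le1$. The functions $h_\pm:=\frac18(\chi_n\pm k)g$ are nonnegative. By Lemma~\ref{le:elem}(4) and \eqref{eq:annih} they satisfy the hypothesis of (H3). So there are finite plans $\pi_\pm$ with $\Oc(\pi_\pm)=h_\pm m$, and \eqref{eq:bdry} gives
\begin{equation}\label{eq:pm}
(\sfb_\sharp\pi_+-\sa_\sharp\pi_+)-(\sfb_\sharp\pi_--\sa_\sharp\pi_-)=-\tfrac14(fg\,m+\ell\,\alpha).
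\end{equation}
Apply Lemma~\ref{le:absorb} to $\pi_0:=\pi_++\pi_-$, and evaluate \eqref{eq:pm} on $E\setminus A'$. The left-hand side vanishes by invariance, and $\alpha(E\setminus A')=0$. Hence $\int_{A^c}fg\dd m=0$.
\end{proof}

As a by-product we can decide when a flow, acyclic or not, consists entirely of arcs from its sources to its sinks.

\begin{corollary}
A flow $(g,\alpha,\beta)$ has a transport $\eta$ with $\Oc(\eta)=gm$ if and only if it is conservative and every $u$ that can be approximated as in \eqref{eq:approx} vanishes $gm$-a.e.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:flow} gives sufficiency, and also the necessity of conservativity. Suppose that $\Oc(\eta)=gm$ and that \eqref{eq:approx} holds. Let $\eta^l$ be the restriction of $\eta$ to the arcs that lie in $K_l$ and have $L\le l$. By \eqref{eq:plan},
\[
\int|\varphi_n|\dd\Oc(\eta^l)\le l\int_{K_l}|\varphi_n|\dd\alpha+l\int_{K_l}|\D\varphi_n|\,g\dd m\longrightarrow0 .
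\]
So $u=0$ $\Oc(\eta^l)$-a.e., and we let $l\to\infty$.
\end{proof}

\section{The superposition principle}\label{s:5}

Let $(\mu,\nnu)$ be a solution of \eqref{eq:CE}, and let $E$, $\F$, $m$, $\D$ be the Euclidean objects of Section~\ref{s:2}. Set $\alpha_0:=\delta_0\otimes\mu_0$. The time coordinate $t$ is a Lipschitz function in $\F$, the measure $m$ is concentrated on $\{t\ge0\}$, and
\begin{equation}\label{eq:setting}
\D t=\tau\ge0,\qquad\mu=\tau m,\qquad\int\D\varphi\dd m=-\int\varphi\dd\alpha_0\quad\text{for all }\varphi\in\Fc .
\end{equation}
The proofs of Theorems~\ref{thm:main} and~\ref{thm:split} use only these facts and (H1)--(H3).

Let $\Lup$ be the set of $1$-Lipschitz curves $\sfy=(\sft,\sfx)\colon\III\to E$ such that $\sft$ is non-decreasing and unbounded, with $\sft(0)=0$. Formulas \eqref{eq:occ} and \eqref{eq:plan} make sense for measures on $\Lup$, with $\III$ in place of $[0,L(\gamma)]$.

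\begin{definition}\label{def:super}
A \emph{characteristic measure} is a $\sigma$-finite measure $\eta$ on $\Lup$ that satisfies $\Oc(\eta)\le m$ and \eqref{eq:plan}. It is a \emph{superposition measure} if $\Oc(\eta)=m$ and $\sfy(0)$ has law $\alpha_0$.
\end{definition}

This agrees with \eqref{eq:ODE}--\eqref{eq:rep}, because $\sfy'=\bw(\sfy)$ gives $\fre_\sharp(\sfy'\Leb^1\otimes\eta)=\bw\,\Oc(\eta)$. Conservativity and irreducibility were defined by \eqref{eq:C} and \eqref{eq:FI}, with test functions in $\F$.

\begin{theorem}[Characterization of superpositions]\label{thm:main}
A solution of the continuity equation has a superposition measure if and only if it is conservative and irreducible.
\end{theorem}

We deduce this from a description of all conservative solutions.

\begin{theorem}[Canonical splitting]\label{thm:split}
For every conservative solution there is a Borel set $B$, unique up to $m$-negligible sets, with the following properties.
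\begin{enumerate}
\item There is a characteristic measure $\eta$ with initial law $\alpha_0$ and $\Oc(\eta)=m\mres B^c$.
\item Every characteristic measure $\eta'$ satisfies $\Oc(\eta')(B)=0$.
\item $\mu(B)=0$, and $\one_B$ is a first integral. Every first integral that vanishes $\mu$-a.e.\ vanishes $m$-a.e.\ in $B^c$.
\item For every Borel $\omega\colon E\to[1,+\infty)$ and every $\eps>0$ there is a circulation $\kappa$ with $\Oc(\kappa)=m\mres B$ and $\int\omega\circ\sa\dd\kappa\le\eps$. Time is constant along $\kappa$-a.e.\ arc.
\end{enumerate}
\end{theorem}

By (4) and \eqref{eq:plan}, $\int_B\D\varphi\dd m=0$ for all $\varphi\in\Fc$. Since $\mu(B)=0$, this means that
\begin{equation}\label{eq:divfree}
\dive(\nnu\mres B)=0 .
\end{equation}
So $(\mu,\nnu\mres B^c)$ is a solution, and it has a superposition measure by (1). If another solution $(\mu,\lambda\nnu)$ with $0\le\lambda\le1$ and $\lambda=1$ $\mu$-a.e.\ has one, then $\lambda=0$ $m$-a.e.\ in $B$ by (2).

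\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:split}}

\begin{lemma}\label{le:FI}
Let $\eta$ be a characteristic measure and let $u$ be a first integral that vanishes $\mu$-a.e. Then $u=0$ $\Oc(\eta)$-a.e.
\end{lemma}

\begin{proof}
Passing to a subsequence in \eqref{eq:FI}, we may assume that $\sum_n\int_{K_n}(|\varphi_n-u|+|\D\varphi_n|)\dd m<\infty$. Since $\Oc(\eta)\le m$, for $\eta$-a.e.\ $\sfy$ we have $\varphi_n\circ\sfy\to u\circ\sfy$ and $(\varphi_n\circ\sfy)'\to0$ in $L^1_\loc(\III)$. So $u\circ\sfy$ is a.e.\ equal to a constant. Moreover,
\[
\int\!\!\int_0^\infty|u(\sfy(s))|\,\sft'(s)\dd s\dd\eta(\sfy)\le\int|u|\,\tau\dd m=0 .
\]
As $\sft$ is not constant, the constant value of $u\circ\sfy$ is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We cut the solution into flows that are bounded in time, and then concatenate their transports.

\STEP{1: partition of time} Let $\theta$ be as in Example~\ref{ex:chain}. Set $\theta_0:=1$ and $\theta_k(t):=\theta(t-k+1)$ for $k\ge1$. Define
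\[
\zeta_k:=\theta_k-\theta_{k+1}\quad(k\ge0),\qquad\alpha_k:=\theta_k'\,\mu\quad(k\ge1).
\]
Then $\zeta_k\ge0$ and $\sum_k\zeta_k=1$. Also $\zeta_0(0)=1$, and $\zeta_k(0)=0$ for $k\ge1$. Testing \eqref{eq:setting} with $\zeta_k\varphi$ shows that $(\zeta_k,\alpha_k,\alpha_{k+1})$ is a flow.

This flow is conservative. Indeed, let $\varphi\in\F$ with $0\le\varphi\le1$. Then $\D(\zeta_k\varphi)=f_1-f_2$, where
\[
f_1:=\zeta_k(\D\varphi)^++\theta_k'\tau\varphi\ge0,\qquad f_2:=\zeta_k(\D\varphi)^-+\theta_{k+1}'\tau\varphi\ge0 .
\]
Write \eqref{eq:C} for $\zeta_k\varphi$ and add $\int\min\{f_1,f_2\}\dd m$ to both sides. We get
\[
\int f_1\dd m+\zeta_k(0)\int\varphi\dd\alpha_0=\int f_2\dd m,
\]
which is \eqref{eq:cons}.

Let $B_k$ be the complement of the accessible set of the $k$-th flow. Theorem~\ref{thm:flow} gives a transport $\eta_k$ and a circulation $\kappa_k$ with
\[
\Oc(\eta_k)=\zeta_k\,m\mres B_k^c,\qquad\Oc(\kappa_k)=\zeta_k\,m\mres B_k,\qquad\int\omega\circ\sa\dd\kappa_k\le2^{-k-1}\eps .
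\]
Time is non-decreasing along $\kappa_k$-a.e.\ arc, and its values at the two endpoints have the same finite law. So it is constant along $\kappa_k$-a.e.\ arc. By \eqref{eq:plan},
\begin{equation}\label{eq:tau0}
\tau\,\zeta_k\one_{B_k}=0\qquad m\text{-a.e.}
\end{equation}
Hence $u:=\sum_k\zeta_k\one_{B_k}$ vanishes $\mu$-a.e.

\STEP{2: $u$ is a first integral} Fix $k$, and let $\varphi_n$ be given by Theorem~\ref{thm:flow}(3) for the $k$-th flow. Let $\Psi\in\rmC^1(\R)$ vanish near $0$, so that $|\Psi(\zeta_k)|+|\Psi'(\zeta_k)|\le C\zeta_k$. In $L^1_\loc(m)$ we then have $\Psi(\zeta_k)\varphi_n\to\Psi(\zeta_k)\one_{B_k}$ and, by \eqref{eq:tau0},
\[
\D\big(\Psi(\zeta_k)\varphi_n\big)=\Psi(\zeta_k)\,\D\varphi_n+\Psi'(\zeta_k)\,\zeta_k'\,\tau\,\varphi_n\longrightarrow0 .
\]
So $\Psi(\zeta_k)\one_{B_k}$ is a first integral. The first integrals form a closed subspace of $L^1_\loc(m)$. Letting $\Psi$ tend to the identity uniformly on $[0,1]$ and summing over $k$, we find that $u$ is a first integral.

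\STEP{3: concatenation} The measures $\sfb_\sharp\eta_k=\alpha_{k+1}=\sa_\sharp\eta_{k+1}$ are $\sigma$-finite. Disintegrate each $\eta_k$ with respect to $\sa$. The Ionescu Tulcea theorem then gives a measure on sequences of arcs $(\gamma_k)_{k\ge0}$ under which $\gamma_k$ has law $\eta_k$ and $\sfb(\gamma_k)=\sa(\gamma_{k+1})$. The arc $\gamma_k$ ends at a time $t\ge k$. Hence the concatenation is defined on all of $\III$ and belongs to $\Lup$. Its law $\eta$ is a characteristic measure with initial law $\alpha_0$, and
\[
\Oc(\eta)=\sum_k\Oc(\eta_k)=(1-u)\,m .
\]
Lemma~\ref{le:FI} now gives $u(1-u)=0$ $m$-a.e. Thus $u=\one_B$ $m$-a.e., where $B:=\{u=1\}$.

This proves (1), the first sentence of (3), and (4) with $\kappa:=\sum_k\kappa_k$. Lemma~\ref{le:FI} applied to $\eta'$ and $\one_B$ gives (2). Applied to $\eta$, it gives the rest of (3). Uniqueness follows from (1) and (2).
\end{proof}

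\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the solution is conservative and irreducible, then $m(B)=0$ by Theorem~\ref{thm:split}(3). So Theorem~\ref{thm:split}(1) provides a superposition measure.

Conversely, let $\eta$ be a superposition measure. Irreducibility follows from Lemma~\ref{le:FI}. If $\varphi$ is as in \eqref{eq:C}, then $\varphi(\sfy(s))=0$ for large $s$. Therefore
\[
\int_0^\infty(\D\varphi)^+(\sfy(s))\dd s+\varphi(\sfy(0))=\int_0^\infty(\D\varphi)^-(\sfy(s))\dd s\qquad\text{for $\eta$-a.e.\ }\sfy .
\]
Integrating with respect to $\eta$ gives \eqref{eq:C}.
\end{proof}

\subsection{Finite, minimal and absolutely continuous fluxes}

\begin{corollary}\label{cor:finite}
Let $(\mu,\nnu)$ be a solution.
\begin{enumerate}
\item It is conservative if
\[
\int_{[0,T]\times\R^d}\frac{|x\cdot\bv(t,x)|}{1+|x|^2}\dd m<\infty\qquad\text{for all }T>0 .
\]
In particular, a $\mathcal P_1$-solution has a superposition measure if and only if it is irreducible.
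\item If it is conservative and $\nnu^\perp$ is minimal, then it has a superposition measure.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\varphi$ be as in \eqref{eq:C}, and set $\xi_R:=1-\theta(|x|^2/R^2-1)$. Testing \eqref{eq:weak} with $\xi_R\varphi$, cut off at negative times, gives
\[
\int\xi_R(\D\varphi)^+\dd m+\int\xi_R\varphi\dd\alpha_0=\int\xi_R(\D\varphi)^-\dd m-\int\varphi\,\D\xi_R\dd m .
\]
For $R\ge1$ we have $|\D\xi_R|\le C\,\one_{\{|x|\ge R\}}|x\cdot\bv|/(1+|x|^2)$. So the last integral tends to $0$ as $R\to\infty$, and \eqref{eq:C} follows by monotone convergence.

(2) Since $\mu(B)=0$, we have $\nnu\mres B=\nnu^\perp\mres B$. By \eqref{eq:divfree}, $\one_{B^c}\nnu^\perp$ has the same divergence as $\nnu^\perp$. Minimality gives $\nnu\mres B=0$, so $m(B)=0$.
\end{proof}

\begin{corollary}\label{cor:classical}
Let $(\mu,\bb\mu)$ be a solution, with $\bb\in L^1_\loc(\mu;\R^d)$. The following are equivalent.
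\begin{enumerate}
\item The solution is conservative.
\item There is a measure $\lambda$ on $\rmC(\III;\R^d)$ with initial law $\mu_0$, concentrated on locally absolutely continuous solutions of $\dot x=\bb(t,x)$, such that $\mu$ is the law of $(t,x(t))$ under $\Leb^1\otimes\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $m\ll\mu$, so the solution is irreducible and $\tau>0$ $m$-a.e. If (1) holds, Theorem~\ref{thm:main} gives a superposition measure $\eta$. For $\eta$-a.e.\ curve we have $\sft'>0$ a.e., so $\sft^{-1}$ is locally absolutely continuous. The law of $\sfx\circ\sft^{-1}$ then satisfies (2). If (2) holds, we obtain \eqref{eq:C} by integrating along the curves, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Superposition with a small excess of length}
No characteristic measure sees the flux $\nnu\mres B$. It can nevertheless be reached by a few detours whose contributions cancel.

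\begin{theorem}\label{thm:eps}
Let $(\mu,\nnu)$ be a conservative solution in $\III\times\R^d$ with $\mu_0\ne0$, and let $\eps>0$. There is a measure $\eta_\eps$ on $\Lup$ with initial law $\delta_0\otimes\mu_0$, concentrated on curves of unit speed, such that
\[
\fre_\sharp(\sfy'\,\Leb^1\otimes\eta_\eps)=(\mu,\nnu),\qquad\fre_\sharp(\Leb^1\otimes\eta_\eps)=|(\mu,\nnu)|+r_\eps,\qquad r_\eps\ge0,\quad r_\eps(\R^{d+1})\le\eps .
\]
Moreover, the curves that are not characteristics have $\eta_\eps$-measure at most $\eps$.
\end{theorem}

By Theorem~\ref{thm:main}, the same statement with $\eps=0$ holds exactly when the solution is irreducible.

\begin{proof}
Let $\eta$ and $B$ be as in Theorem~\ref{thm:split}. For $\sfy\in\Lup$ and $t\ge0$, set
\[
s_\sfy(t):=\min\{s:\sft(s)\ge t\},\qquad z_\sfy(t):=\sfy(s_\sfy(t)).
\]
These maps are Borel in $(\sfy,t)$. The point $z_\sfy(t)$ has time coordinate $t$, and $\|z_\sfy(t)\|\le\|\sfy(0)\|+s_\sfy(n)<\infty$ for $t\le n$. Start from a set of finite positive $\eta$-measure and remove, for each $n$, a small set on which this bound is large. We obtain a Borel set $Y$ with $0<\eta(Y)<\infty$ and a non-decreasing function $R\colon\R\to\III$ such that
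\[
\|z_\sfy(t)\|\le R(t)\qquad\text{for all }\sfy\in Y,\ t\ge0 .
\]
Let $\bar\eta:=\eta(Y)^{-1}\eta\mres Y$. By Theorem~\ref{thm:split}(4) there is a circulation $\kappa$ with $\Oc(\kappa)=m\mres B$ whose endpoint law $\rho$ satisfies
\[
\int\big(1+R(t)+\|(t,x)\|\big)\dd\rho(t,x)\le\min\{\eps/2,\eta(Y)\}.
\]
We discard the arcs with $L=0$. Then $\kappa$-a.e.\ arc lies in a slice $\{t\}\times\R^d$ with $t\ge0$.

Given such an arc $\gamma$ and a curve $\sfy$, define $I(\sfy,\gamma)\in\Lup$ as follows. Follow $\sfy$ up to $s_\sfy(t)$, go to $\sa(\gamma)$ along a segment with unit speed, and follow $\gamma$. Then return from $\sfb(\gamma)$ to $z_\sfy(t)$ in the same way, and continue along $\sfy$. Set
\[
\eta_\eps:=\eta-\kappa(\Gamma)\,\bar\eta+I_\sharp(\bar\eta\otimes\kappa).
\]
This measure is nonnegative because $\kappa(\Gamma)\le\eta(Y)$, and it has the same initial law as $\eta$. The modified curves have mass $\kappa(\Gamma)\le\eps$.

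Apart from the segments, the occupation measure of $\eta_\eps$ is $\Oc(\eta)+\Oc(\kappa)=m$ and the velocity is $\bw$. For fixed $\sfy$, the outgoing segment depends only on $\sa(\gamma)$, and the reversed returning segment is the same function of $\sfb(\gamma)$. Both endpoints have law $\rho$, so the vector measures carried by the segments cancel. Their total length is at most $2\int(R(t)+\|(t,x)\|)\dd\rho\le\eps$.
\end{proof}

\begin{remark}
In \cite[Sec.~6]{ARS}, the unit speed curves of $\Lup$ are put in one-to-one correspondence with augmented $\mathrm{BV}$ curves, and the vector measure carried by each curve is preserved. Our representations of $\mathcal P_1$-solutions can therefore be read in terms of those curves as well. Unlike in the minimal case, a transition may now be a closed loop.
\end{remark}

\section{Superposition in metric spaces}\label{s:6}

Let $(X,d)$ be a complete separable metric space, and endow $E=\R\times X$ with the maximum distance. We use the formulation of \cite{ALS26}, adding an initial datum and requiring only locally finite mass.

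A \emph{flux} is a linear map $V$ from the space $\Lipb(X)$ of bounded Lipschitz functions to the locally finite signed measures on $\III\times X$, such that
\[
V(f_1f_2)=f_1V(f_2)+f_2V(f_1),\qquad|V(f)|\le\Lip(f)\,\lambda
\]
for some locally finite measure $\lambda$. The least such $\lambda$ is denoted by $|V|$. Given locally finite measures $\mu$ on $\III\times X$ and $\mu_0$ on $X$, the pair $(\mu,V)$ is a \emph{solution} if
\begin{equation}\label{eq:metricCE}
\int\zeta'(t)f(x)\dd\mu+\int\zeta(t)\dd V(f)=-\zeta(0)\int f\dd\mu_0
\end{equation}
for all $\zeta\in\rmC^1_{\mathrm c}(\R)$ and all $f\in\Lipb(X)$ with bounded support.

Set $m:=\mu+|V|$, and write $\mu=\tau m$ and $V(f)=v(f)\,m$. Then $|v(f)|\le(1-\tau)\Lip(f)$. Let $\F$ be the class of functions that on each ball have the form
\[
\varphi(t,x)=\Phi(t,f_1(x),\dots,f_k(x)),\qquad\Phi\in\rmC^1(\R^{k+1}),\quad f_i\in\Lipb(X).
\]
On that ball we put
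\begin{equation}\label{eq:metricD}
\D\varphi:=\tau\,\partial_t\Phi(t,f)+\sum_i\partial_i\Phi(t,f)\,v(f_i).
\end{equation}
Conservativity, first integrals, irreducibility and superposition measures are defined by \eqref{eq:C}, \eqref{eq:FI} and Definition~\ref{def:super}, with these $\F$, $m$ and $\D$.

\begin{theorem}\label{thm:metric}
The operator $\D$ is well defined, and Theorems~\ref{thm:main} and~\ref{thm:split} hold for solutions $(\mu,V)$ on $X$. Every superposition measure $\eta$ satisfies
\begin{equation}\label{eq:metricrep}
\mu=\fre_\sharp(\sft'\,\Leb^1\otimes\eta),\qquad V(f)=\fre_\sharp\big((f\circ\sfx)'\,\Leb^1\otimes\eta\big),\qquad|V|=\fre_\sharp(|\sfx'|\,\Leb^1\otimes\eta)
\end{equation}
for all $f\in\Lipb(X)$, where $|\sfx'|$ is the metric speed.
\end{theorem}

\begin{proof}
We verify (H1)--(H3) and \eqref{eq:setting}.

\STEP{1: calculus} By the Leibniz rule, $v(\Psi(f))=\sum_i\partial_i\Psi(f)\,v(f_i)$ for polynomials $\Psi$. This extends to $\Psi\in\rmC^1(\R^k)$ by $\rmC^1$ approximation on a cube that contains the range of $f=(f_1,\dots,f_k)$.

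Suppose that $f_1$ vanishes on an open set $U$. Applying the Leibniz rule to $f_1f_2=0$, with $f_2=\min\{1,d(\cdot,U^c)\}$, gives $v(f_1)=0$ a.e.\ on $\R\times U$. Now suppose that $\Phi(t,f(x))=0$ on an open set $J\times U$. Then $\partial_t\Phi(t,f(x))=0$ there. Moreover, for $m$-a.e.\ $(t,x)\in J\times U$,
\[
\sum_i\partial_i\Phi(t_0,f(x))\,v(f_i)(t,x)=0\qquad\text{for all rational }t_0\in J .
\]
Letting $t_0\to t$, we see that \eqref{eq:metricD} vanishes a.e.\ on $J\times U$. So $\D$ is well defined and local, and (H1) and (H2) follow.

Each $\varphi\in\Fc$ can be written as $\zeta(t)\chi(x)\Phi(t,f(x))$, where $\zeta\in\rmC^1_{\mathrm c}(\R)$ and $\chi\in\Lipb(X)$ has bounded support. Approximating $\Phi$ in $\rmC^1$ by polynomials, we deduce \eqref{eq:setting} from \eqref{eq:metricCE}.

\STEP{2: proof of \textup{(H3)}} Following an idea of \cite{AT14}, we use countably many Lipschitz functions as coordinates. Let $(f_j)_{j\ge1}$ enumerate the functions
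\[
\min\{q_0,\ q_1+d(\cdot,x_1),\ \dots,\ q_n+d(\cdot,x_n)\},
\]
with $q_i\in\mathbb Q$ and $x_i$ in a countable dense set. Every bounded $1$-Lipschitz function is the pointwise limit of a uniformly bounded sequence of these. In particular $d(x,x')=\sup_j|f_j(x)-f_j(x')|$. With $\eps_j:=2^{-j}/(1+\sup|f_j|)$, the map
\[
F\colon E\to\ell^2,\qquad F(t,x):=\big(t,\eps_1f_1(x),\eps_2f_2(x),\dots\big),
\]
is continuous and injective. So it has a Borel image and a Borel inverse. Define a bounded Borel field $W$ by $W\circ F:=(\tau,\eps_1v(f_1),\eps_2v(f_2),\dots)$, and $W:=0$ outside $F(E)$.

Let $h$ and $\sigma$ be as in (H3), and recall that \eqref{eq:H3} holds for all $\varphi\in\F$. Hence Lemma~\ref{le:hilbert} applies to $F_\sharp(hm)$, $F_\sharp\sigma$ and $W$. It gives a finite measure on solutions of $\xi'=W(\xi)$ with occupation measure $F_\sharp(hm)$.

Almost every such $\xi$ lies in $F(E)$ for a.a.\ $s$. On this set of parameters $\gamma:=F^{-1}\circ\xi$ is $1$-Lipschitz, because $\tau\le1$ and $|v(f_j)|\le1$. Since $E$ is complete, $\gamma$ extends to an arc with $F\circ\gamma=\xi$. The map $\xi\mapsto\gamma$ is Borel, being the inverse of a continuous injection defined on $\Gamma$. We obtain a finite measure $\pi$ on $\Gamma$ with $\Oc(\pi)=hm$ that satisfies \eqref{eq:plan} for $\varphi=t$ and for every $\varphi=f_j$.

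Let $f$ be bounded and $1$-Lipschitz, and let $f_{j_n}\to f$ pointwise and boundedly. For $\varphi\in\Fc$, the Leibniz rule gives
\[
\int\varphi\,v(f_{j_n})\,h\dd m=\int\varphi f_{j_n}\dd\sigma-\int f_{j_n}\,\D\varphi\,h\dd m\longrightarrow\int\varphi\,v(f)\,h\dd m .
\]
By (H2), $\Fc$ is dense in $L^2(hm)$. So $v(f_{j_n})\to v(f)$ weakly in $L^2(hm)$, and suitable convex combinations converge strongly. Passing to the limit, we get \eqref{eq:plan} for $f$. The classical chain rule extends it to all of $\F$. Thus $\pi$ is a plan.

\STEP{3: proof of \eqref{eq:metricrep}} The first two identities follow from \eqref{eq:plan} and $\Oc(\eta)=m$. The second implies $|V|\le\fre_\sharp(|\sfx'|\Leb^1\otimes\eta)$. The opposite inequality holds because $|\sfx'|=\sup_j|(f_j\circ\sfx)'|\le1-\tau(\sfy)$ a.e.
\end{proof}

\begin{remark}
If $|V|([0,T]\times X)<\infty$ for all $T$, then the solution is conservative. To see this, repeat the proof of Corollary~\ref{cor:finite}(1) with the cut-off functions $\min\{1,(R-d(\cdot,x_0))^+\}$. The restriction of $V$ to $B$ is then a divergence-free subderivation of the singular part of $V$. It vanishes if the solution is minimal in the sense of \cite{ALS26}. So these solutions have a superposition measure.
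\end{remark}

\section{Examples}\label{s:7}

We use the Euclidean norm throughout. Example~\ref{ex:chain} gave conservative solutions that are not irreducible. The familiar situation in which mass enters from infinity shows that irreducibility does not imply conservativity either.

\begin{example}
Let $d=1$, and let $\mu_0$ be a probability measure with a smooth positive density. Then $\mu=\Leb^1\otimes\mu_0$ and $\nnu=\Leb^2\mres(\III\times\R)$ form a solution with a smooth velocity field and constant total mass. It is irreducible because $\nnu\ll\mu$. For $\varphi=\zeta(t)\theta(x)$, with $\zeta\in\rmC^1_{\mathrm c}(\R;[0,1])$, all the integrals in \eqref{eq:C} are finite, and the two sides differ by $\int_0^\infty\zeta\dd t$. So the solution is not conservative.
\end{example}

On the other hand, no bound on the growth of the flux is necessary.

\begin{example}
Define $(\mu,\nnu)$ by \eqref{eq:chain}, where now $C_n$ has diameter $[n-1,n]\times\{0\}$ and the weights $c_n>0$ are arbitrary. The pair $(\mu,0)$ satisfies \eqref{eq:C}, and each circle adds the same amount to both sides. So the solution is conservative.

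Let $\sfy_n$ be the characteristic that rests at the origin, except that at time $1$ it runs once through $C_1\cup\dots\cup C_n$. Then
\[
\eta':=\sum_n2^{-n}\min\{1,c_1,\dots,c_n\}\,\delta_{\sfy_n}
\]
is a characteristic measure with $m\ll\Oc(\eta')$. By Theorem~\ref{thm:split}(2), $m(B)=0$. Hence a superposition measure exists, however fast $c_n$ grows or decays.
\end{example}

The last example shows that irreducibility depends on how the singular flux is distributed in time.

\begin{example}
Let $C\subset\R^2$ be the unit circle centred at $(0,1)$, and let $\lambda$ be a finite measure on $(0,1)$. Consider the $\mathcal P_1$-solution
\[
\mu_t=\Hau^1\mres\big([t-1,t]\times\{0\}\big),\qquad\mu=\Leb^1\otimes\mu_t,\qquad\nnu=(1,0)\,\mu+\lambda\otimes\mathbf t\,\Hau^1\mres C .
\]
Note that $\mu_t(C)=0$ for every $t$. Write $\lambda=f\Leb^1+\lambda\mres N$, with $\Leb^1(N)=0$. We claim that $B=N\times C$ up to an $m$-negligible set. Thus a superposition measure exists if and only if $\lambda\ll\Leb^1$.

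The particle that starts at $(-t,0)$ crosses the origin at time $t$. Let it make one turn around $C$ at that moment, with probability $\min\{f(t),1\}$. This defines a characteristic measure whose occupation measure has positive density $m$-a.e.\ outside $N\times C$. So $B\subset N\times C$ up to an $m$-negligible set.

Conversely, let $\eta$ be as in Theorem~\ref{thm:split}(1). Its curves pass between the axis $\{x_2=0\}$ and $C$ only through the origin. Hence the function $t-x_1\one_{\{x_2=0\}}$ is Lipschitz along $\eta$-a.e.\ curve, and its derivative vanishes a.e. So a curve can visit $C$ only at the time $-\sfx_1(0)$. This time is uniformly distributed on $[0,1]$, and therefore $\Oc(\eta)(N\times C)=0$.
\end{example}

\appendix

\section{Integral curves of divergence-measure fields}

We use the following result of Paolini and Stepanov \cite[Cor.~3.3]{PS13}, which goes back to Smirnov \cite{Smirnov} in Euclidean spaces. \emph{Let $S$ be a normal $1$-current, in the sense of \cite{AK00}, in a complete separable metric space. Then there is a finite measure $\bar\pi$ on Lipschitz curves, defined on compact intervals, such that}
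\begin{equation}\label{eq:PS}
S(f,\psi)=\int\!\!\int f(\xi)\,(\psi\circ\xi)'\dd s\dd\bar\pi(\xi),\qquad\mathbb M(S)=\int\operatorname{length}(\xi)\dd\bar\pi(\xi)
\end{equation}
\emph{for all bounded Lipschitz $f$ and all Lipschitz $\psi$.} The consequence below is essentially known. We include a proof because we need it in this precise form.

Let $H$ be $\R^N$ or $\ell^2$, with its Hilbert norm. A function on $H$ is \emph{cylindrical} if it is a $\rmC^1$ function of finitely many coordinates.

\begin{lemma}\label{le:hilbert}
Let $\lambda$ be a finite measure and $\sigma$ a finite signed measure on $H$, both with bounded support. Let $W\colon H\to H$ be a bounded Borel field such that
\[
\int\langle\nabla\psi,W\rangle\dd\lambda=\int\psi\dd\sigma\qquad\text{for all cylindrical }\psi .
\]
Then $\lambda$ is the occupation measure of a finite measure on Lipschitz curves $\xi\colon[0,L]\to H$, $0<L<\infty$, that satisfy $\xi'=W(\xi)$ a.e.
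\end{lemma}

\begin{proof}
Let $\psi$ be Lipschitz. By projection and mollification we find cylindrical $\psi_n\to\psi$ pointwise, with $\Lip(\psi_n)\le\Lip(\psi)$. For cylindrical $f$,
\begin{equation}\label{eq:parts}
\int f\langle\nabla\psi_n,W\rangle\dd\lambda\longrightarrow\int f\psi\dd\sigma-\int\psi\langle\nabla f,W\rangle\dd\lambda .
\end{equation}
Cylindrical functions are dense in $L^1(\lambda)$. So $\langle\nabla\psi_n,W\rangle$ has a weak$^*$ limit $W\psi$ in $L^\infty(\lambda)$, which is determined by the right-hand side of \eqref{eq:parts} and satisfies $|W\psi|\le\Lip(\psi)|W|$. The same formula shows that $\psi\mapsto W\psi$ is linear, and weakly$^*$ continuous along pointwise convergent sequences with bounded Lipschitz constants. It also vanishes on constants.

Suppose that $f,\psi$ are Lipschitz and $f\psi=0$. The products $f_n\psi_n$ of their approximations tend to $0$, and they are uniformly bounded on bounded sets together with their gradients. Applying \eqref{eq:parts} to them gives $f\,W\psi+\psi\,Wf=0$. Multiplying by $f$, we get $f\,W\psi=0$. Therefore
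\[
S(f,\psi):=\int f\,W\psi\dd\lambda
\]
satisfies the continuity and locality axioms of \cite{AK00}. It is a normal current, with $\partial S=\sigma$ and $\mathbb M(S)\le\int|W|\dd\lambda$.

Take $\bar\pi$ as in \eqref{eq:PS}, discard the constant curves, and parametrize the others by arclength. Choosing the coordinates as $\psi$, we find $W\lambda=\int\xi_\sharp(\xi'\Leb^1)\dd\bar\pi$. Let $U:=W/|W|$, with $U:=0$ where $W=0$. Then
\[
\int|W|\dd\lambda=\int\!\!\int\langle U(\xi),\xi'\rangle\dd s\dd\bar\pi\le\int\operatorname{length}(\xi)\dd\bar\pi\le\int|W|\dd\lambda .
\]
So $\xi'=U(\xi)\ne0$ a.e.\ for $\bar\pi$-a.e.\ $\xi$. It follows that the occupation measure of $\bar\pi$ is $|W|\lambda$.

The function $r(s):=\int_0^s|W(\xi)|^{-1}$ is bounded for $\bar\pi$-a.e.\ $\xi$, since its final value has $\bar\pi$-integral $\lambda(\{W\ne0\})$. Using $r$ as the new parameter, we get solutions of $\xi'=W(\xi)$ with occupation measure $\lambda\mres\{W\ne0\}$. Finally, we add the constant curves with $L=1$, distributed according to $\lambda\mres\{W=0\}$.
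\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS24} {\sc E.~Abedi, Z.~Li, and T.~Schultz}, {\em Absolutely continuous and BV-curves in 1-Wasserstein spaces}, Calc. Var. Partial Differential Equations, 63 (2024), Paper No.~16.

\bibitem{ALS26} {\sc E.~Abedi, Z.~Li, and T.~Schultz}, {\em Continuity equation on metric spaces via measure-valued derivations and BV-Wasserstein curves}, 2026. Preprint arXiv:2608.28586.

\bibitem{ARS} {\sc S.~Almi, R.~Rossi, and G.~Savar\'e}, {\em The superposition principle for the continuity equation with singular flux}, 2025. Preprint arXiv:2506.15333.

\bibitem{Ambrosio04} {\sc L.~Ambrosio}, {\em Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math., 158 (2004), pp.~227--260.

\bibitem{ACF17} {\sc L.~Ambrosio, M.~Colombo, and A.~Figalli}, {\em On the Lagrangian structure of transport equations: the Vlasov--Poisson system}, Duke Math. J., 166 (2017), pp.~3505--3568.

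\bibitem{AGS08} {\sc L.~Ambrosio, N.~Gigli, and G.~Savar\'e}, {\em Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, Basel, second~ed., 2008.

\bibitem{AK00} {\sc L.~Ambrosio and B.~Kirchheim}, {\em Currents in metric spaces}, Acta Math., 185 (2000), pp.~1--80.

\bibitem{ARV25} {\sc L.~Ambrosio, F.~Renzi, and F.~Vitillaro}, {\em The superposition principle for local 1-dimensional currents}, 2025. Preprint arXiv:2503.18157.

\bibitem{AT14} {\sc L.~Ambrosio and D.~Trevisan}, {\em Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE, 7 (2014), pp.~1179--1234.

\bibitem{BFG} {\sc L.~Bertini, A.~Faggionato, and D.~Gabrielli}, {\em Large deviations of the empirical flow for continuous time Markov chains}, Ann. Inst. Henri Poincar\'e Probab. Stat., 51 (2015), pp.~867--900.

\bibitem{BRS21} {\sc V.~I. Bogachev, M.~R\"ockner, and S.~V. Shaposhnikov}, {\em On the Ambrosio--Figalli--Trevisan superposition principle for probability solutions to Fokker--Planck--Kolmogorov equations}, J. Dynam. Differential Equations, 33 (2021), pp.~715--739.

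\bibitem{Fan} {\sc K.~Fan}, {\em Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A., 39 (1953), pp.~42--47.

\bibitem{Joo} {\sc A.~Jo\'o}, {\em On partitioning the edges of an infinite digraph into directed cycles}, Adv. Comb., (2021). arXiv:1704.08830.

\bibitem{Lovasz} {\sc L.~Lov\'asz}, {\em Flows on measurable spaces}, Geom. Funct. Anal., 31 (2021), pp.~402--437.

\bibitem{MS} {\sc N.~G. Meyers and J.~Serrin}, {\em $H=W$}, Proc. Nat. Acad. Sci. U.S.A., 51 (1964), pp.~1055--1056.

\bibitem{NW} {\sc C.~St.~J.~A. Nash-Williams}, {\em Decomposition of graphs into closed and endless chains}, Proc. London Math. Soc. (3), 10 (1960), pp.~221--238.

\bibitem{PS12} {\sc E.~Paolini and E.~Stepanov}, {\em Decomposition of acyclic normal currents in a metric space}, J. Funct. Anal., 263 (2012), pp.~3358--3390.

\bibitem{PS13} {\sc E.~Paolini and E.~Stepanov}, {\em Structure of metric cycles and normal one-dimensional currents}, J. Funct. Anal., 264 (2013), pp.~1269--1295.

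\bibitem{Smirnov} {\sc S.~K. Smirnov}, {\em Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows}, Algebra i Analiz, 5 (1993), pp.~206--238.

\bibitem{ST17} {\sc E.~Stepanov and D.~Trevisan}, {\em Three superposition principles: currents, continuity equations and curves of measures}, J. Funct. Anal., 272 (2017), pp.~1044--1103.

\bibitem{Strang} {\sc G.~Strang}, {\em Maximal flow through a domain}, Math. Programming, 26 (1983), pp.~123--143.

\end{thebibliography}

\end{document}
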